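\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
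\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\epsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\p{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Sharp Threshold for the Fractional Euler Alignment System]{The Sharp Threshold for Energy Balance and Alignment of Weak Solutions to the Fractional Euler Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded weak solutions, away from vacuum and with finite dissipation, of the pressureless Euler alignment system on $\T^n$ with kernel $|x|^{-n-\a}$, $0<\a<2$. For $n\ge3$ we show that all such solutions obey the energy law, and all of them align, if and only if $\a\ge1$. For every $\a<1$, any two smooth states with the same mass and momentum are joined by a weak solution, in any prescribed time. In particular, global weak solutions exist for all smooth data and can be steered to any flock. The solutions belong to $L^p_tC^s_x$ with $ps$ arbitrarily close to $1$, so Onsager's exponent $1/3$ is sharp. They are smooth outside a set of times of arbitrarily small Hausdorff dimension. Uniqueness and alignment also fail among solutions that satisfy the energy inequality, already for a H\"older continuous shear flow with constant density. In dimension one, by contrast, the energy law holds for every $\a$ with no Onsager-type hypothesis.
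\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Fractional Euler Alignment System}
Fix $\a\in(0,2)$ and $\k>0$. We study the system
\begin{equation}\label{e:maind}
\rho_t+\dv(\rho u)=0,
\end{equation}
\begin{equation}\label{e:mainm}
(\rho u)_t+\dv(\rho u\otimes u)=F:=\k\rho(x)\int_{\R^n}\frac{u(y)-u(x)}{|x-y|^{n+\a}}\rho(y)\dd y
\end{equation}
on $\T^n=(\R/2\pi\Z)^n$, for a density $\rho>0$ and a velocity $u$. Functions on the torus are identified with their periodic extensions, and the integral is a principal value. This is the hydrodynamic form of the Cucker--Smale model \cite{CS} with a strongly singular communication weight. The force $F$ acts as a fractional viscosity of order $\a$ and drives every global smooth solution to a common velocity.

When $n>1$, global smooth solutions have been constructed only for special data, so it is natural to turn to weak solutions. We ask whether they exist, whether they are unique, and how singular the kernel must be in order to force them to align.

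\subsection{Auxiliary Quantities and Notation}
The mass $\cM=\int\rho\dd x$ and the mean velocity $\overline u=\cM^{-1}\int\rho u\dd x$ are conserved. The force acts on a test function by
\begin{equation}\label{e:F}
\langle F,\f\rangle=-\frac\k2\int_{\T^n}\int_{\R^n}\rho(x)\rho(y)\frac{(u(x)-u(y))\cdot(\f(x)-\f(y))}{|x-y|^{n+\a}}\dd y\dd x .
\end{equation}
We write $E=\frac12\int\rho|u|^2\dd x$ for the energy and $D=-\langle F,u\rangle\ge0$ for the dissipation rate. Smooth solutions satisfy the energy equality
\begin{equation}\label{e:ee}
E(t)+\int_0^tD(s)\dd s=E(0).
\end{equation}
The corresponding energy inequality is
\begin{equation}\label{e:ei}
E(t)+\int_0^tD(s)\dd s\le E(0).
\end{equation}
A norm $\|\cdot\|$ without a subscript is a supremum norm. We often describe a state by the pair $P=(\rho,m)$, where $m=\rho u$.

\subsection{Weak and Regular Solutions}
\begin{DEF}
A pair $(\rho,u)$ is a \emph{weak solution} on $[0,T]$ if
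\begin{itemize}
\item $\rho>0$, and $\rho$, $\rho^{-1}$, $u$ are bounded on $[0,T]\times\T^n$;
\item $u\in L^2(0,T;H^{\a/2})$, that is, $\int_0^TD\dd t<\infty$;
\item $t\mapsto(\rho,\rho u)(t)$ is weak-$*$ continuous from $[0,T]$ to $L^\infty$;
\item \eqref{e:maind}--\eqref{e:mainm} hold in the sense of distributions, with $F$ given by \eqref{e:F}.
\end{itemize}
It is \emph{global} if this holds for every $T$. It is \emph{regular} on a time interval if it is $C^\infty$ in $(t,x)$ there.
\end{DEF}

This is the class introduced by Leslie \cite{L} for $n=1$, written in momentum form and with two requirements removed. The first is $\rho\in L^2H^{\a/2}$, which the solutions built below satisfy anyway. The second is a bound on the quantity $e$, the difference between $\dv u$ and a multiple of $(-\Delta)^{\a/2}\rho$. That bound rests on a conservation law which is lost when $n>1$.

\subsection{Alignment and Flocking}
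\begin{DEF}
A global weak solution \emph{aligns} if
\[
A(t):=\esssup_{x,y\in\T^n}|u(t,x)-u(t,y)|\to0\quad\text{as }t\to\infty .
\]
A \emph{flock} is a solution of the form $(\rho_\infty(x-t\overline u),\overline u)$.
\end{DEF}

\subsection{Previous and Present Results}
For $n=1$, global regularity away from vacuum is due to Shvydkoy and Tadmor \cite{STI,STIII} and to Do, Kiselev, Ryzhik and Tan \cite{DKRT}. It holds even for $\a<1$, where the viscosity is supercritical. The same is now known for unidirectional flows in every dimension, by work of Lear and Shvydkoy \cite{LearS} ($\a>1$), Li, Miao, Tan and Xue \cite{LMTX} ($\a=1$), and Tan and Xue \cite{TX} ($\a<1$). For general flows the global results are perturbative \cite{S,DMPW}.

Leslie \cite{L} constructed global weak solutions for $n=1$. They satisfy \eqref{e:ei} and, in the absence of an external force, they align. He also proved that every weak solution in his class satisfies \eqref{e:ee} if $\a\ge1$. For $\a<1$ he needed the Onsager-type hypotheses $u\in L^3B^{1/3}_{3,c_0}$ and $\rho\in L^3B^{1/3}_{3,\infty}$. This leaves open whether anything really changes at $\a=1$, or at regularity $1/3$.

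For regular kernels in dimensions $2$ and $3$, Carrillo, Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{CFGS} obtained infinitely many weak solutions by the method of De Lellis and Sz\'ekelyhidi \cite{DS}. See also \cite{TMB}, and \cite{GRSW} for weak-strong uniqueness with Lipschitz kernels. That method gives no positive regularity, so it does not give finite dissipation for our kernel. We know of no previous non-uniqueness result for \eqref{e:maind}--\eqref{e:mainm}.

Convex integration with positive regularity is available for equations with pressure. For the incompressible Euler equations it reaches $C^{1/3-}$ \cite{I} and $H^{1/2-}$ \cite{BMNV,NV}. For the compressible equations see \cite{MQ}. For the incompressible Navier--Stokes equations with viscosity $(-\Delta)^{\a/2}$, the H\"older schemes of \cite{CDD,DR} give non-unique Leray solutions when $\a<2/3$. Here there is no pressure, the viscosity depends on the density, and we wish to treat all $\a<1$.

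Our main results are the following three theorems.

\begin{THEOREM}\label{t:flex}
Let $n\ge3$, $0<\a<1$, $0<\gamma<1$ and $T>0$. Let $(\rho_0,u_0)$ and $(\rho_1,u_1)$ be smooth states with positive densities, equal masses and equal total momenta. Then there is a weak solution on $[0,T]$ which equals $(\rho_0,u_0)$ at $t=0$ and $(\rho_1,u_1)$ at $t=T$. It satisfies
\begin{equation}\label{e:reg}
\rho,u\in L^p\big(0,T;C^{(1-\gamma)/p}\big)\quad\text{for all }p\in[1,\infty),
\end{equation}
and it is regular outside a closed set of times of Hausdorff dimension at most $\gamma$.
\end{THEOREM}

\begin{COROL}\label{c:global}
Let $n\ge3$ and $0<\a<1$. Every smooth datum with positive density admits infinitely many global weak solutions. For each smooth $\rho_\infty>0$ of mass $\cM$ and each $T>0$, one of them equals the flock $(\rho_\infty(x-t\overline u),\overline u)$ for $t\ge T$. Another is periodic in time, does not align, and violates \eqref{e:ee}.
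\end{COROL}

The energy inequality restores neither uniqueness nor alignment.

\begin{THEOREM}\label{t:adm}
Let $n\ge3$, $0<\a<1$ and $0<\gamma<1$. There is a H\"older continuous shear flow $u_0=V(x_2)e_1$ such that the datum $(1,u_0)$ admits uncountably many global weak solutions which satisfy \eqref{e:ei}, strictly, for every $t>0$. They have the regularity stated in Theorem \ref{t:flex} on every bounded time interval. One of them comes to rest in finite time, and uncountably many do not align.
\end{THEOREM}

Both theorems are false for $\a\ge1$ and for $n=1$.

\begin{THEOREM}\label{t:en}
Let $n\ge1$ and $0<\a<2$, and let $(\rho,u)$ be a weak solution on $[0,T]$. Assume that $\a\ge1$, or that $n=1$, or that
\begin{equation}\label{e:ons}
\int_0^T\int_{\T^n}|u(t,x+z)-u(t,x)|^3\dd x\dd t=o(|z|)\quad\text{as }z\to0 .
\end{equation}
Then \eqref{e:ee} holds for every $t\in[0,T]$. Moreover, each component of the velocity satisfies
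\begin{equation}\label{e:align}
\|u_i(t)-\overline u_i\|\le e^{-\k\iota\cM t}\|u_i(0)-\overline u_i\|,
\qquad \iota:=\inf_{z}\sum_{k\in\Z^n}|z+2\pi k|^{-n-\a}>0 .
\end{equation}
\end{THEOREM}

\begin{REMARK}
Condition \eqref{e:ons} holds if $u\in L^3B^{1/3}_{3,c_0}$. Since $u$ is bounded, it also holds if $u\in L^pC^s$ with $1<p\le3$ and $s>1/p$. Hence the exponent in \eqref{e:reg} is optimal for all these $p$, including Onsager's exponent $1/3$ at $p=3$. For $n=1$, Theorem \ref{t:en} removes the Besov hypotheses from the unforced kinetic energy law of \cite{L}. The proofs of Theorems \ref{t:flex} and \ref{t:adm} also allow $\k=0$, which is the pressureless Euler system.
\end{REMARK}

\begin{REMARK}
We do not settle the case $n=2$, $\a<1$. As in \cite{L}, the inequality \eqref{e:ei} compares time $t$ with time $0$. We do not claim that its left side is monotone, or that the solutions are strongly continuous in time. Our results say nothing about blow-up of regular solutions.
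\end{REMARK}

Our building blocks are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}, but we use them differently. A Mikado flow has no pressure, so it remains an exact solution of the pressureless Euler system when it transports an \emph{arbitrary} density. We therefore never modulate the velocity of the new pipes. They are thin and have fixed speed, and we cancel the stress with the density they carry. The resulting flows are exact for a great many of their own turnover times, and all errors are confined to a few short time windows. Between the windows we solve \eqref{e:maind}--\eqref{e:mainm} exactly, which is possible when $\a<1$. We then repeat the construction inside each window.

Several other ideas are borrowed. Gluing exact solutions is due to Isett \cite{I}. Its iteration on nested time intervals is due to Buckmaster, Colombo and Vicol \cite{BCV}; see also \cite{CL,DH,BHP}. Giri and Radu \cite{GR} also solve a linear problem before adding oscillations, and Sz\'ekelyhidi \cite{Sz} used a shear flow as a wild datum. The proof of Theorem \ref{t:en} adapts the commutator argument of \cite{CET,CCFS}, with the density-weighted average of \cite{LS,L}. For $n=1$ it uses mass coordinates as in \cite{W}.

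The paper is organized as follows. Section \ref{s:reg} constructs regular solutions near Mikado flows, and Section \ref{s:tensors} collects the remaining tools. Theorems \ref{t:flex} and \ref{t:adm} are proved in Section \ref{s:weak}. Theorem \ref{t:en} is proved in Section \ref{s:en}, which can be read independently.

\section{Regular Solutions Near Mikado States}\label{s:reg}

In Sections \ref{s:reg}--\ref{s:weak} we assume $n\ge3$, $0<\a<1$ and $0\le\k\le1$. The last restriction will be removed by scaling. We fix a number $M\ge1$ and put
\[
c=\frac{1-\a}{24}.
\]
No constant below depends on $\k$.

\subsection{Mikado States}
Let $w_1=e_1,w_2,\dots,w_J$ be the vectors $e_1+\beta$, where $\beta$ runs over the multi-indices of order at most $2$. They are nonzero integer vectors, and $J=(n+1)(n+2)/2$. A polynomial of degree at most $2$ which vanishes at all of them is zero. Therefore the matrices $(1,w_k)\otimes(1,w_k)$ form a basis of the symmetric $(n+1)\times(n+1)$ matrices.

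\begin{DEF}
A \emph{Mikado state} is a family $\bs=(g_k,\s_k)_{k=1}^J$ of smooth real functions on $\T^n$ such that
\[
w_k\cdot\nabla g_k=0,\qquad g_kg_j=g_k\s_j=0\quad(j\ne k).
\]
We set $\rho_\bs=1+\sum\s_k$, $u_\bs=\sum g_kw_k$, $P_\bs=(\rho_\bs,\rho_\bs u_\bs)$ and $E_\bs=\frac12\int\rho_\bs|u_\bs|^2$. The \emph{size} $[\bs]$ is the least $a\ge1$ such that $|g_k|\le a$ and $-a/(4J)\le\s_k\le aM$ for all $k$. The \emph{free evolution} of $\bs$ is
\[
\Phi_t\bs=\big(g_k(x),\ \s_k(x-tg_k(x)w_k)\big)_{k=1}^J .
\]
\end{DEF}

If $[\bs]\le2$, then $\rho_\bs\ge1/2$. The field $u_\bs$ is divergence free and constant along its own streamlines. Its flow is $x\mapsto x+tu_\bs(x)$, which preserves volume and has inverse $x\mapsto x-tu_\bs(x)$. The family $\Phi_t\bs$ is again a Mikado state, with the same velocity, size and energy, and its density is transported by this flow. Thus $P_{\Phi_t\bs}$ solves \eqref{e:maind}--\eqref{e:mainm} with $\k=0$.

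\subsection{Existence Beyond the Turnover Time}
A state of frequency $\l$ has turnover time $\l^{-1}$. We show that the true solution follows the free evolution for longer than this, by a power of $\l$. A Gr\"onwall estimate would lose an exponential factor, so we work with analytic data in Lagrangian coordinates.

We use the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{N} in the following form. Let $(B_r)_{0<r\le r_0}$ be a scale of Banach spaces, with norms increasing in $r$. Suppose that $G$ is continuous from $\R\times\{\|y\|_r<R\}$ to $B_{r'}$ whenever $r'<r$, and that on this set
\[
\|G(t,y)-G(t,\tilde y)\|_{r'}\le\frac{H\|y-\tilde y\|_r}{r-r'},\qquad \|G(t,0)\|_{r'}\le\frac{HR}{r_0-r'} .
\]
Then $\dot y=G(t,y)$, $y(0)=0$ has a solution with $\|y(t)\|_{r_0/2}<R$ for $|t|\le a_*r_0/H$. By scaling, $a_*>0$ is an absolute constant.

\begin{PROP}\label{p:exact}
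There is $\e_0=\e_0(n,\a)>0$ such that the following holds for $0<\e\le\e_0$ and all sufficiently large $\l$. Let $\bs$ be a Mikado state with $[\bs]\le2$ and $\|\nabla^j\bs\|\le\l^j$ for $j=1,2$. Let $P_0$ be a trigonometric polynomial with frequencies $|\xi|\le\l$ such that $\|P_0-P_\bs\|\le\l^{-6c}$. Then there is a regular solution $P$ on $[0,\l^{\e-1}]$ with $P(0)=P_0$ and
\[
\|\nabla^j(P(t)-P_{\Phi_t\bs})\|\le\l^{j-c},\qquad j=0,1 .
\]
\end{PROP}

\begin{proof}
Rescale $x$ and $t$ by $\l$. The time interval becomes $[0,L]$ with $L=\l^\e$, and the coupling constant becomes $\nu=\k\l^{\a-1}$. Put $\varsigma=\l^{-6c}$, so that $\nu\le\varsigma^4$. In this proof, $f\lesssim g$ means $f\le CL^Cg$, where the exponent depends only on $n$. No estimate depends on the period.

Write $P_0=(\rho_0,\rho_0u_0)$. Since $\rho_0\ge1/4$, Bernstein's inequality shows that $\rho_0$ and $u_0$ are holomorphic and bounded on a complex strip of fixed width. By interpolation, $\|u_0-u_\bs\|_{C^1}\le C\varsigma^{1/2}$. In Lagrangian coordinates the system is $\dot X=U$, $\dot U=\nu\cF$, where
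\[
\cF(a)=\int_{\R^n}\frac{U(a+z)-U(a)}{(Z\cdot Z)^{(n+\a)/2}}\,\rho_0(a+z)\dd z,\qquad Z=X(a+z)-X(a).
\]
We look for $X=a+tu_0+Y$ and $U=u_0+\sqrt\nu\,W$, so that
\begin{equation}\label{e:YW}
\dot Y=\sqrt\nu\,W,\qquad \dot W=\sqrt\nu\,\cF,\qquad Y(0)=W(0)=0 .
\end{equation}
Let $B_r$ consist of the periodic holomorphic maps on $\{|\operatorname{Im}a|<r\}$ which are real for real $a$, with the $C^1$ norm on the strip. Take $R=r_0=c_*L^{-2}$, with $c_*$ a small constant.

Let $\overline X(a)=a+tu_\bs(a)$ and $\overline Z=\overline X(\operatorname{Re}a+z)-\overline X(\operatorname{Re}a)$. The formula for $\overline X^{-1}$ gives $|\overline Z|\ge|z|/(CL)$ for $0\le t\le L$. If $\|(Y,W)\|_r<R$ and $|\operatorname{Im}a|<r\le r_0$, then
\begin{equation}\label{e:Z}
|Z-\overline Z|\le CL(r_0+\varsigma^{1/2})|z|\le\tfrac1{10}|\overline Z|,
\end{equation}
provided $c_*$ and $\e_0$ are small. Hence $\operatorname{Re}(Z\cdot Z)\ge\frac12|\overline Z|^2$, and the integrand of $\cF$ is holomorphic in $a$. Because $\a<1$, we have $\int\min\{1,|z|\}|z|^{-n-\a}\dd z<\infty$. It follows that the supremum of $\cF$ on the strip of width $r$ is $\lesssim1$. In the same norm, $\cF$ is a Lipschitz function of $t$ and of $(Y,W)\in B_r$, with constant $\lesssim1$.

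By Cauchy's estimate, the Cauchy--Kovalevskaya theorem applies to \eqref{e:YW} with $H\lesssim\varsigma^2$, after we extend the right side to be constant in $t$ outside $[0,L]$. For small $\e_0$ the existence time exceeds $L$.

By \eqref{e:Z}, $X(t)$ is a diffeomorphism of the torus. The functions
\[
\rho=(\rho_0/\det\nabla X)\circ X^{-1},\qquad u=U\circ X^{-1}
\]
form a regular solution; smoothness in time follows by differentiating \eqref{e:YW} on smaller strips. For real $a$ we have
\[
\|X-\overline X\|_{C^1}+\|\det\nabla X-1\|+\|U-u_\bs\|+\|\rho_0-\rho_\bs\|\lesssim\varsigma^{1/2}.
\]
Since $\|\nabla P_{\Phi_t\bs}\|\lesssim1$, this gives $\|P-P_{\Phi_t\bs}\|\lesssim\varsigma^{1/2}$. By Cauchy's estimate and the chain rule, the second derivatives of $P$ and of $P_{\Phi_t\bs}$ are $\lesssim1$. Interpolation gives $\|P-P_{\Phi_t\bs}\|_{C^1}\lesssim\varsigma^{1/4}=\l^{-3c/2}$. For small $\e_0$ and large $\l$, this norm is at most $\l^{-c}$.
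\end{proof}

\section{Conservative Tensors, Beams, and Pipes}\label{s:tensors}

\subsection{Potentials and Cutoffs in Time}
A \emph{tensor} is a symmetric $(n+1)\times(n+1)$ matrix field. We write
\[
\cT=\begin{pmatrix}\varrho&\mu^{T}\\ \mu&S\end{pmatrix},\qquad \cT e_0=(\varrho,\mu),\qquad
\Div\cT=(\varrho_t+\dv\mu,\ \mu_t+\dv S).
\]
A symmetric $n\times n$ field is regarded as a tensor whose first column vanishes. We call $\cT$ \emph{conservative} if $\Div\cT=0$. In that case
\begin{equation}\label{e:lip}
\|\cT(t)e_0-\cT(s)e_0\|_*\le C\|\cT\|\,|t-s|,
\end{equation}
where $\|\cdot\|_*$ is the norm dual to $W^{1,1}(\T^n)$.

For a vector field $v$ of mean zero, put
\[
\dv^{-1}v=\nabla\Delta^{-1}v+(\nabla\Delta^{-1}v)^T-(\dv\Delta^{-1}v)\,\mathrm{Id}.
\]
This field is symmetric and has divergence $v$. We will use the following standard fact. On functions with frequencies $|\xi|\ge\omega$, a smooth homogeneous multiplier of degree $-j<0$ has norm at most $C\omega^{-j}$ in $L^\infty$.

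For any symmetric $n\times n$ field $\Psi$, the tensor
\[
\cA\Psi=\begin{pmatrix}\dv\dv\Psi&-\dv\Psi_t^{\,T}\\-\dv\Psi_t&\Psi_{tt}\end{pmatrix}
\]
is conservative. Conversely, let $\cD$ be conservative, with blocks $\varrho,\mu,S$, and suppose $\cD(t_*)e_0=0$. Then $\cD=\cA\Psi$ for $\Psi=\int_{t_*}^t(t-s)S(s)\dd s$. Given a smooth function $\zeta(t)$, we define
\begin{equation}\label{e:star}
\zeta\star\cD:=\cA(\zeta\Psi)=\zeta\cD+\int_{t_*}^t
\begin{pmatrix}0&\dot\zeta(t)\mu(s)^T\\ \dot\zeta(t)\mu(s)&\big(2\dot\zeta(t)+(t-s)\ddot\zeta(t)\big)S(s)\end{pmatrix}\dd s .
\end{equation}
This tensor is conservative and equals $\zeta\cD$ wherever $\zeta$ is locally constant. Note that the formula contains no spatial derivatives.

To a Mikado state we attach the tensor
\begin{equation}\label{e:Ts}
\cT_\bs=\rho_\bs(1,u_\bs)\otimes(1,u_\bs)-u_\bs\otimes u_\bs
=e_0\otimes e_0+\sum_k\big[g_kL_k+\s_kQ_k(g_k)\big],
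\end{equation}
where
\[
L_k=\begin{pmatrix}0&w_k^T\\w_k&0\end{pmatrix},\qquad Q_k(g)=(1,gw_k)\otimes(1,gw_k).
\]
Its first column is $P_\bs$. The subtracted term $u_\bs\otimes u_\bs$ is divergence free. Along a free evolution, each of the tensors $g_kL_k$ and $\s_kQ_k(g_k)$ is conservative.

\subsection{The Alignment Stress}
Since $\a<1$, formula \eqref{e:F} can be rewritten as
\[
\langle F[P],\f\rangle=\k\int_{\T^n}\int_{\R^n}\rho(x)\,m(y)\cdot\frac{\f(x)-\f(y)}{|x-y|^{n+\a}}\dd y\dd x .
\]
This defines a distribution of mean zero for every bounded $P=(\rho,m)$. Put $\Pi[P]=-\dv^{-1}F[P]$. The system \eqref{e:maind}--\eqref{e:mainm} says exactly that
\begin{equation}\label{e:true}
\rho\,(1,u)\otimes(1,u)+\Pi[P]
\end{equation}
is conservative.

\begin{LEMMA}\label{l:stress}
If $\|P\|,\|\tilde P\|\le R$, then
\[
\|\Pi[P]\|_{C^{1-\a}}\le C_R,\qquad \|\Pi[P]-\Pi[\tilde P]\|\le C_R\|P-\tilde P\|_*^{(1-\a)/3}.
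\]
\end{LEMMA}

\begin{proof}
Let $\Delta_j$ denote the Littlewood--Paley projections. We have
\[
|\langle F[P],\f\rangle|\le C_R\int\frac{\min\{\|\f\|_{L^1},|z|\|\nabla\f\|_{L^1}\}}{|z|^{n+\a}}\dd z\le C_R\|\f\|_{L^1}^{1-\a}\|\nabla\f\|_{L^1}^\a .
\]
Hence $\|\Delta_j\Pi[P]\|\le C_R2^{-j(1-\a)}$, which is the first bound.

For the second we may assume $0<d:=\|P-\tilde P\|_*\le1$. Split the kernel smoothly at $|z|\sim r\le1$. The near part contributes at most $C_Rr^{1-\a}\|\nabla\f\|_{L^1}$. The far part $\phi_r$ has $\|\phi_r\|_{W^{1,1}}\le Cr^{-1-\a}$. Its contribution to $\langle F[P]-F[\tilde P],\f\rangle$ is $\k$ times
\[
\int(\rho-\tilde\rho)\big[\f\cdot(\phi_r*m)-\phi_r*(m\cdot\f)\big]+(m-\tilde m)\cdot\big[\phi_r*(\tilde\rho\f)-\f\,(\phi_r*\tilde\rho)\big]\dd x ,
\]
which is at most $C_R\,d\,r^{-1-\a}\|\f\|_{W^{1,1}}$. Taking $r=\sqrt d$, we get
\[
\|\Delta_j(\Pi[P]-\Pi[\tilde P])\|\le C_R\min\{d^{(1-\a)/2},2^{-j(1-\a)}\}.
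\]
Summing over $j$ proves the second bound.
\end{proof}

\subsection{A Control Problem for Beams}
Every tensor can be written uniquely as $\cB=\sum b_kQ_k(1)$, with $\|b_k\|\le C\|\cB\|$. The coefficients may have either sign. We call $\cB$ a \emph{beam tensor} if $(\p_t+w_k\cdot\nabla)b_k=0$ for all $k$. A beam tensor is conservative. It can be prescribed arbitrarily at one time, and it is then defined for all times.

\begin{LEMMA}\label{l:beams}
There is $c_0=c_0(n)\in(0,1)$ with the following property. Let $\cD$ be a smooth conservative tensor on $[-h,h]\times\T^n$ with spatial frequencies $|\xi|\le c_0/h$. Then there are beam tensors $\cB^\pm$, with frequencies in the same ball and $\|\cB^\pm\|\le C\|\cD\|$, such that
\[
\cB^\pm(\pm h)e_0=\cD(\pm h)e_0,\qquad \cB^-(0)e_0=\cB^+(0)e_0 .
\]
\end{LEMMA}

\begin{proof}
Let $Z^\pm$ be symmetric $n\times n$ fields with frequencies $|\xi|\le c_0/h$. Let $\cB^\pm$ be the beam tensor whose value at $t=\pm h$ has first column $\cD(\pm h)e_0$ and spatial block $Z^\pm$. Denote the spatial blocks of $\cD$ and $\cB^\pm$ by $S$ and $S^\pm$. Then $\cB^\pm-\cD=\cA\Psi^\pm$, with $\Psi^\pm=\int_{\pm h}^t(t-s)(S^\pm-S)\dd s$. It is enough that $\Psi^+=\Psi^-$ and $\Psi^+_t=\Psi^-_t$ at $t=0$.

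Put $R(t)=S^\pm(t)-Z^\pm$ for $\pm t>0$. The two conditions become
\[
Z^+-Z^-=\frac2{h^2}\int_{-h}^ht\,(S-R)\dd t,\qquad Z^++Z^-=\frac1h\int_{-h}^h(S-R)\dd t .
\]
Here $R$ is linear in $(Z^+,Z^-,\cD)$, and Bernstein's inequality gives
\[
\|R\|\le Cc_0(\|Z^+\|+\|Z^-\|+\|\cD\|).
\]
For small $c_0$, the contraction principle yields a solution with $\|Z^\pm\|\le C\|\cD\|$.
\end{proof}

\subsection{Making Room for New Pipes}
The next lemma is where $n\ge3$ is used. The functions $\psi_k$ are the velocities of new pipes, and $\vartheta_k$ places density inside them. The factor $\chi_k$ stops an existing flow in the direction $w_k$ on every line that meets a new pipe. The factor $\theta_k$ moves the existing density perturbation to the region where that flow is unchanged.

\begin{LEMMA}\label{l:pipes}
For small $r>0$ and $1\le k\le J$ there are smooth functions $\chi_k,\theta_k,\psi_k,\vartheta_k$ on $\T^n$, constant in the direction $w_k$, with the following properties.
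\begin{enumerate}
\item[(a)] $\chi_k$, $\theta_k$, $\vartheta_k$ have mean $1$, and $\psi_k$ has mean $0$.
\item[(b)] $0\le\chi_k,\theta_k\le1+Cr$, $\vartheta_k\ge0$, $|\psi_k|\le1$, and $\|\chi_k-1\|_{L^1}+\|\theta_k-1\|_{L^1}+\|\psi_k\|_{L^1}\le Cr$.
\item[(c)] $\chi_k=1$ on $\supp\theta_k$, and $\psi_k=1$ on $\supp\vartheta_k$. The sets $\supp\psi_j$ are pairwise disjoint, and every $\chi_k$ vanishes on all of them.
\item[(d)] The derivatives of order $j\ge0$ of these functions are bounded by $C_jr^{-2n-2j}$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
For each pair $(j,k)$, choose $\xi_{jk}\in\Z^n\setminus\{0\}$ orthogonal to $w_j$ and $w_k$. Choose points $x_j$ with $\xi_{jk}\cdot(x_j-x_k)\notin2\pi\Z$ for $j\ne k$. The closed lines $x_j+\R w_j$ in $\T^n$ are then disjoint.

Let $f_r$ be a standard $2\pi$-periodic bump with values in $[0,1]$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$ modulo $2\pi$. The function
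\[
z_{k,r}(x)=\prod_{j=1}^J\big(1-f_r(\xi_{jk}\cdot(x-x_j))\big)
\]
is constant in the direction $w_k$, and the mean of $1-z_{k,r}$ lies between $r/\pi$ and $Cr$. Define
\[
\chi_k=z_{k,r^2}\big(1+a_k(1-z_{k,r})\big),
\]
where $a_k$ is chosen to make the mean equal to $1$. Then $0\le a_k\le Cr^2/r$. Let $\theta_k$ be $z_{k,2r}$ divided by its mean. We have $\chi_k=1$ on $\supp\theta_k$.

Every $\chi_k$ vanishes on the tubes of radius $r^2/C$ around the $J$ lines, and these tubes are disjoint for small $r$. Let $\psi_k$ be a rescaled radial profile of mean zero in the $k$th tube, with $|\psi_k|\le1$ and $\psi_k=1$ on a concentric tube of comparable radius. Let $\vartheta_k$ be a rescaled radial bump of mean $1$ in this smaller tube. Properties (a)--(d) follow.
\end{proof}

\section{Weak Solutions}\label{s:weak}

\subsection{Parameters and Gaps}
Fix $0<\e\le\min\{\e_0,\,c/10,\,\gamma/9\}$ and $K=\lceil2\e^{-2}\rceil+1$. For $q\ge0$ put
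\[
\l_q=\l_0^{(1+\e)^q},\quad \d_q=\l_q^{-\e^2},\quad \eta_q=\d_q^{1/(8n)},\quad \omega_q=\lfloor\d_q^2\l_q\rfloor,\quad T_q=\d_q^{-4}\l_q^{-1}.
\]
From now on $C$ may depend on $n,\a,\e,M$, but not on $q$ or $\l_0$. We take $\l_0$ large enough that positive powers of $\l_0$ absorb these constants.

A gap is a time interval on which the equations are not yet solved, together with an approximate solution.

\begin{DEF}
A \emph{gap of level $q$} consists of an interval $I=[t_-,t_+]$ of length $T_q$, a smooth conservative tensor $\cT$ on $I\times\T^n$, a smooth path $\bs(t)$ of Mikado states, and two integers $0\le q_\pm\le q$, called the \emph{generations} of $t_\pm$. With $P=\cT e_0$ and $\bar q=\min q_\pm$, we require
\begin{align}
&[\bs(t)]\le2,\qquad \|\nabla_{t,x}^j\bs\|\le\l_q^j\quad(1\le j\le K),\label{e:G1}\\
&\|\cT-\cT_\bs-\Pi[P]\|\le\d_{\bar q},\label{e:G2}\\
&\|\nabla^j(P-P_\bs)(t_\pm)\|\le\l_{q_\pm}^{j-c}\quad(j=0,1).\label{e:G3}
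\end{align}
\end{DEF}

The generation of an endpoint records when the adjacent regular solution was built. That solution is never modified, so the error in \eqref{e:G3} does not improve at later levels. By \eqref{e:G1}, \eqref{e:G2} and Lemma \ref{l:stress}, every gap satisfies $\|\cT\|\le C$.

\subsection{Refinement of a Gap}
In the next statement, $\cN(\bs)$ stands for either $[\bs]$ or $E_\bs$.

\begin{PROP}\label{p:refine}
Consider a gap of level $q$ with $[\bs(t)]\le3/2$. There are disjoint closed intervals $I_0<\dots<I_N$ in $I$, with $t_-\in I_0$, $t_+\in I_N$ and $N+1\le\d_q^{-6}$, a continuous path of states $P'$ on $I$, and a smooth path of Mikado states $\bs'$ on $I$, with the following properties.
\begin{enumerate}
\item[(i)] $P'(t_\pm)=P(t_\pm)$ and $\bs'(t_\pm)=\bs(t_\pm)$.
\item[(ii)] Each $I_i$ is a gap of level $q+1$, with path $\bs'$ and with a tensor whose first column is $P'$. The points $t_\pm$ keep their generations. All other endpoints have generation $q+1$.
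\item[(iii)] Between consecutive intervals $I_i$, the path $P'$ is a regular solution, and
\[
\|\nabla\bs'\|\le\l_{q+1},\qquad\|\nabla^j(P'-P_{\bs'})\|\le\l_{q+1}^{j-c}\quad(j=0,1).
\]
At these times $u_{\bs'}$ takes both of the values $0$ and $e_1$.
\item[(iv)] There is a map $\tau:I\to I$, equal to $t_-$ on $I_0$ and to $t_+$ on $I_N$, such that
\[
\cN(\bs'(t))\le\cN(\bs(\tau(t)))+\eta_{\bar q}.
\]
\end{enumerate}
\end{PROP}

\begin{proof}
Write $\l=\l_q$, $\d=\d_q$, $\bar\d=\d_{\bar q}$, and $\l'=\l_{q+1}$, $\d'=\d_{q+1}$, $T'=T_{q+1}$, $\omega=\omega_{q+1}$. Choose an even integer $N$ such that $h=T_q/N$ lies in $[\d/(2\l),\d/\l]$. Then $N\le2\d^{-5}$, and
\begin{equation}\label{e:scales}
h\l\le\d\le\bar\d,\qquad 10\le h/T'\le\l^\e,\qquad \omega T'\ge\tfrac12(\d')^{-2}.
\end{equation}
Put $t_i=t_-+ih$. Let $I_i$ be the interval of length $T'$ centered at $t_i$, except that $I_0=[t_-,t_-+T']$ and $I_N=[t_+-T',t_+]$. We call these intervals \emph{windows}. All time cutoffs below take values in $[0,1]$, and their $j$th derivatives are $O((T')^{-j})$.

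Fix a smooth even function $\hat\chi$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Let $f^\flat$ be the image of $f$ under the spatial multiplier $\hat\chi(h\xi/c_0)$. Then $\|\nabla^jf^\flat\|\le Ch^{-j}\|f\|$ and $\|f-f^\flat\|\le Ch^j\|\nabla^jf\|$ for $j\le K$.

\medskip
\emph{Step 1: Freezing the alignment stress.}
Let $\Pi_0=\Pi[P(t_-)]$. By Lemma \ref{l:stress},
\begin{equation}\label{e:frozen}
\|\Pi[\tilde P]-\Pi_0\|\le\l^{-c}\quad\text{whenever}\quad\|\tilde P\|\le C,\quad \|\tilde P-P(t_-)\|_*\le CT_q .
\end{equation}
By \eqref{e:lip}, this applies to every state reached from $P(t_-)$ during $I$ through conservative tensors bounded by $C$. In particular it applies to $P(t)$.

\medskip
\emph{Step 2: A piecewise free solution at low frequencies.}
Group the intervals $[t_i,t_{i+1}]$ into consecutive pairs. For both indices $i$ of a pair, let $\tau_i$ be the left endpoint of the pair. For the last pair take $\tau_i=t_+$ instead. Also set $\tau_{-1}=t_-$ and $\tau_N=t_+$. For $-1\le i\le N$ define
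\[
\bs_i(t)=\Phi_{t-\tau_i}\bs(\tau_i),\qquad \cG_i=\cA\big(\tfrac12(t-\tau_i)^2\,\Pi_0^\flat\big).
\]
The tensors $\cT_{\bs_i}^\flat$ and $\cG_i$ are conservative. For $t\in I$ with $|t-\tau_i|\le5h$, the bound \eqref{e:G1} and the H\"older bound on $\Pi_0$ give
\begin{equation}\label{e:sG}
\|\bs_i(t)-\bs(t)\|\le C\d,\qquad \|\cG_i(t)-\Pi_0\|\le Ch^{1-\a}\le C\l^{\a-1}.
\end{equation}
On each pair, $\cT^\flat-\cT_{\bs_i}^\flat-\cG_i$ is conservative. Its norm is at most $C\bar\d$, by \eqref{e:G2}, \eqref{e:frozen} and \eqref{e:sG}. Applying Lemma \ref{l:beams} to it gives beam tensors $\cB_i$ for $0\le i<N$.

Let $\cB_{-1}$ and $\cB_N$ be the beam tensors which, at $t_-$ and $t_+$ respectively, have first column $(P-P_\bs)^\flat$ and zero spatial block. Then
\begin{equation}\label{e:Bi}
\|\cB_i\|\le C\bar\d,\qquad \|\cB_{-1}\|\le C\l_{q_-}^{-c},\qquad\|\cB_N\|\le C\l_{q_+}^{-c}.
\end{equation}
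The tensors $\cT_i=\cT_{\bs_i}^\flat+\cG_i+\cB_i$ are conservative. By construction, $\cT_{i-1}(t_i)e_0=\cT_i(t_i)e_0$ for $0\le i\le N$. For $i=0$ and $i=N$, the common value is $P^\flat(t_i)$.

\medskip
\emph{Step 3: Smoothing the junctions.}
Let $\zeta_i$ rise from $0$ to $1$ within the middle third of $I_i$. On $I_i$ define
\[
\cT^{\rm low}=\cT_{i-1}+\zeta_i\star(\cT_i-\cT_{i-1}),\qquad (\tau,\cG)=(1-\zeta_i)(\tau_{i-1},\cG_{i-1})+\zeta_i(\tau_i,\cG_i),
\]
with $t_*=t_i$ in \eqref{e:star}. Between $I_i$ and $I_{i+1}$ let $(\cT^{\rm low},\tau,\cG)=(\cT_i,\tau_i,\cG_i)$. Then $\cT^{\rm low}$ is smooth and conservative on $I$, and $\cT^{\rm low}(t_\pm)e_0=P^\flat(t_\pm)$. Define a path of Mikado states $\tilde\bs=(\tilde g_k,\tilde\s_k)$ and a tensor $\cB$ by
\begin{equation}\label{e:low}
\tilde\bs(t)=\Phi_{t-\tau(t)}\bs(\tau(t)),\qquad \cT^{\rm low}=\cT_{\tilde\bs}^\flat+\cG+\cB,\qquad \cB=\sum_kb_kQ_k(1).
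\end{equation}
Between the middle thirds of $I_i$ and $I_{i+1}$ we have $\tilde\bs=\bs_i$ and $\cB=\cB_i$. Within distance $T'/3$ of $t_-$ or $t_+$, the same holds with $i=-1$ or $i=N$.

On $I_i$ we have $\|\cT_i-\cT_{i-1}\|\le C\bar\d$ and $\|\tilde\bs-\bs_{i-1}\|\le C\d$. Together with \eqref{e:star}, \eqref{e:sG} and \eqref{e:Bi}, this gives the first of the bounds
\begin{equation}\label{e:slowbds}
\|\cB\|\le C\bar\d,\qquad \|\p_t^l\nabla^j\tilde\bs\|\le C(T')^{-l}\l^j,\qquad \|\p_t^l\nabla^j\cB\|\le C(T')^{-l}h^{-j}\qquad(l+j\le K).
\end{equation}
For the second, note that $\l(t-\tau(t))$ and its derivatives with respect to $t/T'$ are bounded, by \eqref{e:scales}. The bound then follows from \eqref{e:G1} and the chain rule. The third follows from the second, from \eqref{e:star} and $\|\p_t^l\cT_i\|+\|\p_t^l\cG_i\|\le Ch^{-l}$, and from Bernstein's inequality.

\medskip
\emph{Step 4: The new Mikado states.}
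Apply Lemma \ref{l:pipes} with $r=\bar\d^{1/(4n)}=\eta_{\bar q}^2$. The $j$th derivatives of the four profiles are at most $C\bar\d^{-(1+j)/2}\le C(\d')^{-(1+j)/2}$. Choose time cutoffs $\beta_1,\dots,\beta_4$ which vanish near $t_\pm$, equal $1$ at distance at least $T'/3$ from $t_\pm$, and satisfy $\beta_l=1$ on $\supp\beta_{l+1}$. With all profiles evaluated at $\omega x$, put
\[
g_k'=\tilde g_k\big(1+\beta_2(\chi_k-1)\big)+\beta_3\psi_k,\qquad
\s_k'=\tilde\s_k\big(1+\beta_1(\theta_k-1)\big)+\beta_4b_k\vartheta_k .
\]
Then $\bs'=(g_k',\s_k')$ is a Mikado state. This is clear when $\beta_3=0$. When $\beta_3\neq0$ we have $\beta_1=\beta_2=1$, and it follows from Lemma \ref{l:pipes}(c). Also $\bs'(t_\pm)=\bs(t_\pm)$.

In each of the two formulas the summands have disjoint supports, and $|b_k\vartheta_k|\le C\bar\d^{1/2}\le1/(4J)$. Hence $[\bs']\le(1+Cr)[\tilde\bs]$. Moreover $\|\bs'-\tilde\bs\|_{L^1}\le Cr$ at each time. Free evolution preserves size and energy, and $Cr\le\eta_{\bar q}$, so (iv) follows. In particular $[\bs']\le2$. Since $\l\le h^{-1}\le(T')^{-1}\le\omega$, we get from \eqref{e:slowbds}
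\[
\|\nabla_{t,x}^j\bs'\|\le C(\d')^{-(1+j)/2}\omega^j\le C(\d')^{(3j-1)/2}(\l')^j\le(\l')^j,\qquad1\le j\le K .
\]
Thus \eqref{e:G1} holds at level $q+1$ on all of $I$.

By Lemma \ref{l:pipes}(c) and the nesting of the cutoffs, $g_k'=\tilde g_k$ wherever the first summand of $\s_k'$ is nonzero, and $g_k'=1$ wherever the second is nonzero. So \eqref{e:Ts} gives the exact identity
\begin{equation}\label{e:identity}
\cT_{\bs'}=\cT_{\tilde\bs}+\beta_4\cB+\sum\Theta(\omega x)B(t,x).
\end{equation}
The sum runs over the $4J$ pairs $(\Theta,B)$ given by
\[
(\chi_k-1,\ \beta_2\tilde g_kL_k),\quad(\psi_k,\ \beta_3L_k),\quad(\theta_k-1,\ \beta_1\tilde\s_kQ_k(\tilde g_k)),\quad(\vartheta_k-1,\ \beta_4b_kQ_k(1)).
\]
In each pair, $\Theta$ has mean zero and is constant in the direction $w_k$, while the rows of $B$ lie in the span of $e_0$ and $(0,w_k)$. Therefore
\begin{equation}\label{e:nofast}
\Div\big(\Theta(\omega x)B\big)=\Theta(\omega x)\Div B .
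\end{equation}

For $0\le i<N$, let $t_i'$ be the right endpoint of $I_i$, and let $t_i''$ be the end of the first third of $I_{i+1}$. We call $[t_i',t_i'']$ a \emph{quiet} interval. Its length is at most $h$. On it all $\beta_l$ equal $1$, $\tilde\bs=\bs_i$ and $\cB=\cB_i$. Consequently every $B$ is conservative there, and $\bs'(t)=\Phi_{t-t_i'}\bs'(t_i')$. Also $u_{\bs'}=\psi_1(\omega x)e_1$ on the support of $\psi_1(\omega x)$, so $u_{\bs'}$ takes the values $0$ and $e_1$.

\medskip
\emph{Step 5: Restoring the conservation laws.}
Let $\Theta^\natural$ be the image of $\Theta$ under the multiplier $\hat\chi(\d'\xi)$. Let $B^\natural=B^\flat$ for the first three kinds of pairs. For the fourth kind, whose frequencies are already at most $c_0/h$, let $B^\natural=B$. Set
\[
\cO=\sum\Theta^\natural(\omega x)B^\natural .
\]
The frequencies of $\cO$ lie in $\omega/2\le|\xi|\le\l'$. We have $\|\Theta-\Theta^\natural\|\le C(\d')^{(K-1)/2}$. By \eqref{e:slowbds}, $\|B-B^\natural\|+\|\cT_{\tilde\bs}-\cT_{\tilde\bs}^\flat\|\le C\d^K$. By the choice of $K$, the tensor
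\[
\cE=\cT_{\tilde\bs}^\flat-\cT_{\tilde\bs}+\cO-\sum\Theta(\omega x)B
\]
therefore satisfies $\|\cE\|\le C\d^{(K-1)/2}\le C\l^{-1}$.

Identity \eqref{e:nofast} holds for the truncated pairs too. Hence $(f_0,f):=\Div\cO$ vanishes on the quiet intervals and near $t_\pm$, and
\[
\|\p_t^l(f_0,f)\|\le C(\d')^{-1/2}(T')^{-1-l},\qquad l=0,1 .
\]
Let $\cR$ be the tensor with blocks $\varrho=0$, $\mu=\nabla\Delta^{-1}f_0$ and $S=\dv^{-1}(f-\mu_t)$. Then $\cO-\cR$ is conservative, and $\cR$ vanishes on the quiet intervals and near $t_\pm$. By \eqref{e:scales},
\[
\|\cR\|\le C(\d')^{-1/2}\big[(\omega T')^{-1}+(\omega T')^{-2}\big]\le C(\d')^{3/2}.
\]

It remains to restore the high frequencies of the end states. Let $(\varrho_\pm,\mu_\pm)=(P-P^\flat)(t_\pm)$. Writing $P=P_\bs+(P-P_\bs)$ and using \eqref{e:G1} and \eqref{e:G3}, we find
\[
\|\nabla^j(\varrho_\pm,\mu_\pm)\|\le C\l^j\d^{K-j}+Ch^{1-j}\l_{q_\pm}^{1-c}\le C\l^{j-c},\qquad j=0,1.
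\]
These functions have frequencies at least $c_0/(2h)$. On $I_0$ and $I_N$ respectively, put
\[
\cH=\cA\Big((1-\beta_1)\big[(\Delta^{-1}\varrho_\pm)\,\mathrm{Id}-(t-t_\pm)\dv^{-1}\mu_\pm\big]\Big),
\]
and let $\cH=0$ elsewhere. Then $\cH$ is conservative and vanishes on the quiet intervals. Moreover $\cH(t_\pm)e_0=(\varrho_\pm,\mu_\pm)$, and $\|\cH\|\le C(h/T')^2\l^{-c}\le C\l^{2\e-c}$.

The tensor
\[
\cT^{\rm app}=\cT^{\rm low}+\cO-\cR+\cH
\]
is smooth and conservative, and its first column at $t_\pm$ is $P(t_\pm)$. By \eqref{e:low} and \eqref{e:identity},
\begin{equation}\label{e:app}
\cT^{\rm app}-\cT_{\bs'}-\Pi_0=(\cG-\Pi_0)+\cE+(1-\beta_4)\cB-\cR+\cH .
\end{equation}
The first two terms on the right are $O(\l^{\a-1})$. The last three vanish on the quiet intervals. All five are bounded, so $\|\cT^{\rm app}\|\le C$.

\medskip
\emph{Step 6: Inserting exact solutions.}
The state $\cT^{\rm app}(t_i')e_0$ is a trigonometric polynomial with frequencies at most $\l'$. By \eqref{e:app}, its distance from $P_{\bs'(t_i')}$ is at most $C\l^{-24c}\le(\l')^{-6c}$. Also $h\le(\l')^{\e-1}$. Proposition \ref{p:exact} thus gives a regular solution $P_i=(\rho_i,\rho_iu_i)$ on $[t_i',t_i'']$, starting from this state, with
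\begin{equation}\label{e:close}
\|\nabla^j(P_i-P_{\bs'})\|\le(\l')^{j-c},\qquad j=0,1 .
\end{equation}
The tensor
\[
\cD_i=\rho_i(1,u_i)\otimes(1,u_i)+\Pi[P_i]-u_{\bs'}\otimes u_{\bs'}-\cT^{\rm app}
\]
is conservative, and $\cD_i(t_i')e_0=0$. By \eqref{e:frozen}, \eqref{e:app} and \eqref{e:close}, we have $\|\cD_i\|\le C\l^{-c}$.

Let $\tilde\zeta_i$ equal $1$ up to the left endpoint of $I_{i+1}$ and vanish near $t_i''$. Define
\[
\cT'=\cT^{\rm app}+\tilde\zeta_i\star\cD_i\quad\text{on }(t_i',t_i''],\qquad \cT'=\cT^{\rm app}\quad\text{elsewhere},\qquad P'=\cT'e_0 .
\]
By \eqref{e:star}, the added term is at most $C(h/T')^2\l^{-c}\le C\l^{2\e-c}$. The tensor $\cT'$ is smooth and conservative on each window. The path $P'$ is continuous, and it equals $P_i$ between $I_i$ and $I_{i+1}$. This proves (i) and (iii). Condition \eqref{e:G3} holds at the new endpoints by \eqref{e:close}, and at $t_\pm$ it is unchanged.

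Finally, we check \eqref{e:G2}. Estimate \eqref{e:frozen} applies to $P'$. On an interior window $\beta_4=1$, so \eqref{e:app} gives
\[
\|\cT'-\cT_{\bs'}-\Pi[P']\|\le C(\d')^{3/2}+C\l^{2\e-c}\le\d' .
\]
On $I_0$ and $I_N$ there is the additional term $(1-\beta_4)\cB$. It is supported where $\cB=\cB_{-1}$ or $\cB=\cB_N$. By \eqref{e:Bi}, the bound on these two windows is therefore $\d'+C\l_{q_\pm}^{-c}\le\d_{q_\pm}$. This proves (ii).
\end{proof}

\subsection{Filling a Gap}

\begin{PROP}\label{p:fill}
Consider a gap of level $q$ with $q_\pm=q$ and $[\bs(t)]=1$ on $I$. There is a weak solution on $I$ which joins $P(t_-)$ to $P(t_+)$ and has the following properties.
\begin{enumerate}
\item[(i)] We have $1/4\le\rho\le C$ and $|u|\le C$. The solution is regular outside a closed set of times of Hausdorff dimension at most $7\e$.
\item[(ii)] For $1\le p<\infty$, we have $\int_I\|(\rho,u)\|^p_{C^{(1-9\e)/p}}\dd t\le C_p\l_q^{-\e}$. Also $\int_ID\dd t\le C\l_q^{-\e}$.
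\item[(iii)] For all $t\in I$, we have $E(t)\le\max_IE_\bs+C\eta_q$. On some subinterval, $A(t)\ge1/2$.
\end{enumerate}
\end{PROP}

\begin{proof}
We apply Proposition \ref{p:refine} to the given gap, then to each new gap, and so on. We first check that the sizes stay below $3/2$. For $\cN$ as before and $l\ge q$, put
\[
\cN_l=\max_I\cN(\bs)+2\sum_{q\le j<l}\eta_j ,
\]
where the maximum refers to the given gap. We claim that in every gap produced, $\cN\le\cN_l$ at an endpoint of generation $l$, and $\cN\le\cN_{\bar q}+\eta_{\bar q}$ along the whole path.

The claim holds for the given gap. Suppose it holds for a gap whose smaller generation is $\bar q$. By Proposition \ref{p:refine}(iv), the new path satisfies $\cN\le\cN_{\bar q}+2\eta_{\bar q}=\cN_{\bar q+1}$ everywhere. This suffices for the new endpoints, and for the new gaps both of whose generations exceed $\bar q$. Any other new gap is $I_0$ or $I_N$ and contains an old endpoint of generation $\bar q$. On such a gap $\tau$ equals that endpoint, so $\cN\le\cN_{\bar q}+\eta_{\bar q}$. This proves the claim. Since $\sum_{j\ge q}\eta_j\le2\eta_q$, all paths satisfy
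\begin{equation}\label{e:budget}
\cN\le\max_I\cN(\bs)+4\eta_q .
\end{equation}
Hence the iteration never stops.

Let $\Sigma_l$ be the union of the gaps of level $l$, and let $\Sigma=\bigcap_l\Sigma_l$. The number of gaps of level $l$ is at most $\prod_{j<l}\l_j^{6\e^2}\le\l_l^{6\e}$. Each has length $\l_l^{4\e^2-1}$. Therefore $|\Sigma_l|\le\l_l^{7\e-1}$, and $\Sigma$ has dimension at most $7\e$. On $I\setminus\Sigma$ we have defined a regular solution. It satisfies the pointwise bounds in (i), by Proposition \ref{p:refine}(iii).

Let $\cT^{(l)}$ be the tensor of the gap on each component of $\Sigma_l$, and the tensor \eqref{e:true} of the regular solution elsewhere. Its first column is continuous in time, so $\cT^{(l)}$ is conservative on $I$ in the sense of distributions. These tensors are uniformly bounded, and at each $t\notin\Sigma$ they eventually equal \eqref{e:true}. Hence \eqref{e:true} is conservative on $I$. By \eqref{e:lip}, the first columns are uniformly Lipschitz in $\|\cdot\|_*$. They therefore converge weak-$*$ at every time, to a weak-$*$ continuous path with end values $P(t_\pm)$. The pointwise bounds pass to the limit.

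On $\Sigma_l\setminus\Sigma_{l+1}$ we have $\|(\rho,u)\|_{C^s}\le C\l_{l+1}^s$ for $0\le s\le1$. Thus
\[
\int_I\|(\rho,u)\|^p_{C^{(1-9\e)/p}}\dd t\le C_p\sum_{l\ge q}\l_l^{7\e-1}\l_l^{(1+\e)(1-9\e)}\le C_p\l_q^{-\e}.
\]
Since $1-9\e>\a$, the case $p=2$ controls the $L^2H^{\a/2}$ norms of $\rho$ and $u$. This proves (ii), and it shows that we have a weak solution.

For $t\notin\Sigma$, statement (iii) follows from \eqref{e:budget} and Proposition \ref{p:refine}(iii). The energy bound extends to all $t$, because $\int|m|^2/\rho$ is weakly lower semicontinuous.
\end{proof}

\subsection{Construction of Weak Solutions with Prescribed End States}
The system is Galilean invariant. Moreover, suppose $(\rho,u)$ solves it with coupling constant $\k$, and let $a,U>0$. Then
\begin{equation}\label{e:scaling}
\big(a^{-1}\rho(t/U,x),\ U^{-1}u(t/U,x)\big)
\end{equation}
solves it with coupling constant $a\k/U$.

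\begin{proof}[Proof of Theorem \ref{t:flex}]
By these symmetries we may assume that the total momentum is zero and that $1\le\rho_0,\rho_1\le M$ for some $M$. Fix $\l_0$ as above, and so large that $\|\nabla^j\rho_0\|,\|\nabla^j\rho_1\|\le\l_0^j$ for $1\le j\le K$. This choice does not depend on the coupling constant. By \eqref{e:scaling}, it suffices to find one large $U$ for which we can join
\[
P^{(0)}=(\rho_0,\rho_0u_0/U)\quad\text{to}\quad P^{(N)}=(\rho_1,\rho_1u_1/U)
\]
in time $UT$, with coupling constant $\k/U\le1$.

Here $N\ge2$ is a large integer. For $0<l<N$ put $P^{(l)}=(\rho_0+\frac lN(\rho_1-\rho_0),0)$, and for all $l$ write $P^{(l)}=(\rho^{(l)},m^{(l)})$. Fix $l<N$ and an interval $[t_-,t_+]$ of length $T_0$. Let $\bs$ be the constant path with $\s_1=\rho^{(l)}-1$ and all other entries zero, so that $[\bs]=1$. Let $\Psi$ be the cubic polynomial in $t$ with
\begin{align*}
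\Psi(t_-)&=0,&\Psi(t_+)&=\Delta^{-1}(\rho^{(l+1)}-\rho^{(l)})\,\mathrm{Id},\\
\Psi_t(t_-)&=-\dv^{-1}m^{(l)},&\Psi_t(t_+)&=-\dv^{-1}m^{(l+1)}.
\end{align*}
Then $\cT=\cT_\bs+\cA\Psi$ is conservative, and its first column $P$ goes from $P^{(l)}$ to $P^{(l+1)}$. With $\l_0$ fixed, $\cA\Psi=O(1/N+1/U)$ in $C^1$, and $\Pi[P]=O(1/U)$. So for all large $N$ and $U$ we have a gap of level $0$.

Fix such an $N$, and then take $U$ so large that also $UT\ge NT_0$. Fill the $N$ gaps by Proposition \ref{p:fill} and concatenate the solutions. Spend the remaining time at the stationary solution $P^{(1)}$. Since $9\e\le\gamma$, the resulting solution has the stated regularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:global}]
Join the datum to the value of the flock at time $T$, and continue by the flock. Different profiles $\rho_\infty$ give different solutions.

For the last assertion, join the datum to a smooth state with the same mass and momentum and with nonconstant velocity. Join that state back to the datum, and extend periodically. This solution does not align. Its dissipation over one period is positive, since otherwise weak continuity would give $u\equiv\overline u$ at all times. Hence \eqref{e:ee} fails for all large $t$.
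\end{proof}

\subsection{Non-Uniqueness Under the Energy Inequality}

\begin{proof}[Proof of Theorem \ref{t:adm}]
By \eqref{e:scaling} with $a=1$, we may assume $\k\le1$. Take $M=1$. For shear flows with $\rho\equiv1$, the system reduces to $u_t=-\k C_\a(-\Delta)^{\a/2}u$, where $C_\a=C_\a(n)>0$. Put
\[
v_j=\eta_j^{1/4}e^{-\k C_\a\omega_j^\a t}\sin(\omega_jx_2),\qquad V_q=\sum_{j=0}^qv_j\quad(-1\le q\le\infty),\qquad u_0=V_\infty|_{t=0}\,e_1 .
\]
Since $\eta_j$ is a fixed negative power of $\l_j$, the field $u_0$ is H\"older continuous. Each $(1,V_qe_1)$ is a solution which satisfies \eqref{e:ee}. Denote its energy and dissipation rate by $E_q$ and $D_q$. By orthogonality, both increase with $q$.

\medskip
\emph{Step 1: A solution that comes to rest.}
We use $(1,V_qe_1)$ on $[2T_{q+1},T_q]$ for each $q\ge0$, and the rest state $(1,0)$ for $t\ge2T_0$. On $[T_q,2T_q]$ we remove the mode $v_q$ as follows. Let $\zeta$ rise from $0$ to $1$ on this interval, with $j$th derivative $O(T_q^{-j})$. Let $\bs$ have $g_1=V_{q-1}+(1-\zeta)v_q$ and all other entries zero. Then $[\bs]=1$, and \eqref{e:G1} holds because $T_q^{-1}\le\omega_q\le\d_q^2\l_q$. The tensor
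\[
\cT=\cT_\bs+\Pi[P_\bs]+\dot\zeta\,\dv^{-1}(v_qe_1)
\]
is conservative, and its first column is $P_\bs$. Its last term is at most $C/(T_q\omega_q)\le C\d_q^2$. So this is a gap of level $q$ with $q_\pm=q$, and we fill it by Proposition \ref{p:fill}.

The resulting solution is bounded, so by \eqref{e:lip} it is Lipschitz in $\|\cdot\|_*$. It attains the datum, because $V_q(T_q)\to V_\infty(0)$ uniformly. Property \eqref{e:reg} and the $L^2H^{\a/2}$ bound follow from Proposition \ref{p:fill}(ii) and from $\sum_qT_q\l_q^{1-9\e}<\infty$. The singular times form a closed set of dimension at most $7\e$.

\medskip
\emph{Step 2: The energy inequality.}
Let $t\in[T_q,2T_q]$. Outside the gaps we have $D\le D_\infty$. The gaps of level at least $q$ dissipate at most $C\l_q^{-\e}\le C\eta_q$ in total. By Proposition \ref{p:fill}(iii),
\[
E(t)+\int_0^tD\le E_q(T_q)+\int_0^{T_q}D_\infty+C\eta_q=E(0)-(E_\infty-E_q)(T_q)+C\eta_q .
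\]
Since $\a(1+\e)<1-4\e^2$, we have $\omega_{q+1}^\a T_q\le1$. So the mode $v_{q+1}$ keeps a fixed fraction of its energy up to time $T_q$, and $(E_\infty-E_q)(T_q)\ge\eta_{q+1}^{1/2}/C$. Now $\eta_{q+1}^{1/2}=\eta_q^{(1+\e)/2}$ is much larger than $\eta_q$. Hence, for some constant $C_1$,
\begin{equation}\label{e:deficit}
E(t)+\int_0^tD\le E(0)-\eta_q^{(1+\e)/2}/C_1 .
\end{equation}
The left side is constant on the interval of regularity that follows the gap. Thus \eqref{e:ei} holds strictly for all $t>0$.

\medskip
\emph{Step 3: Breaking the consensus.}
Let $\mathcal Z$ be any set of positive integers. For each $q\in\mathcal Z$, the interval $[q,q+T_q]$ with $\bs=0$ and $\cT=e_0\otimes e_0$ is a gap of level $q$, with $q_\pm=q$. Replace the rest state on it by the solution of Proposition \ref{p:fill}. Together these changes add at most $C\eta_0$ to the left side of \eqref{e:ei}, and only for $t\ge1>2T_0$. By \eqref{e:deficit} with $q=0$, the inequality remains strict.

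By Proposition \ref{p:fill}(iii), we have $A\ge1/2$ on a subinterval of $[q,q+T_q]$ for each $q\in\mathcal Z$. So different sets $\mathcal Z$ give different solutions, and the infinite sets give solutions which do not align.
\end{proof}

\section{Energy Balance for Weak Solutions}\label{s:en}

We return to arbitrary $n\ge1$, $0<\a<2$ and $\k>0$. For any weak solution, \eqref{e:F} defines $F\in L^2H^{-\a/2}$. We will show that, under each hypothesis of Theorem \ref{t:en},
\begin{equation}\label{e:renorm}
\int\rho\,\beta(u)\dd x\,\Big|_0^t=\int_0^t\langle F,\nabla\beta(u)\rangle\dd s
\end{equation}
for every smooth $\beta:\R^n\to\R$ and every $t\in[0,T]$. A subscript $\ell$ denotes spatial convolution with a standard even mollifier $j_\ell\ge0$ supported in $\{|z|\le\ell\}$.

\subsection{The Onsager Condition and the Case $\a\ge1$}
If $\a\ge1$, then $u\in L^2H^{1/2}$. Plancherel's theorem and dominated convergence give $\int_0^T\|u(\cdot+z)-u\|_{L^2}^2\dd t=o(|z|)$. Since $u$ is bounded, \eqref{e:ons} follows. So we may assume \eqref{e:ons}.

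Put $U=(\rho u)_\ell/\rho_\ell$ and $R=(\rho u\otimes u)_\ell-\rho_\ell U\otimes U$. The mollified equations are
\[
\p_t\rho_\ell+\dv(\rho_\ell U)=0,\qquad \rho_\ell(U_t+U\cdot\nabla U)=F_\ell-\dv R .
\]
Therefore
\begin{equation}\label{e:budget2}
\int\rho_\ell\,\beta(U)\dd x\,\Big|_0^t=\int_0^t\int R:\nabla[\nabla\beta(U)]\dd x\dd s+\int_0^t\big\langle F,[\nabla\beta(U)]_\ell\big\rangle\dd s .
\end{equation}
Let $G(x)^2=\ell^{-n}\int_{|z|\le\ell}|u(x+z)-u(x)|^2\dd z$. We have
\begin{align*}
R(x)&=\int j_\ell(x-y)\rho(y)\,(u(y)-U(x))\otimes(u(y)-U(x))\dd y,\\
\rho_\ell(x)\nabla U(x)&=\int\rho(y)\,(u(y)-U(x))\otimes\nabla j_\ell(x-y)\dd y .
\end{align*}
Using only the upper and lower bounds on $\rho$, we obtain
\[
|U-u|+|u_\ell-u|\le CG,\qquad |\nabla U|+|\nabla u_\ell|\le CG/\ell,\qquad|R|\le CG^2 .
\]
The first term on the right of \eqref{e:budget2} is thus at most $C\ell^{-1}\iint G^3$. This tends to zero by Jensen's inequality and \eqref{e:ons}.

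Next, $\|G\|_{L^2}\le C\ell^{\a/2}\|u\|_{H^{\a/2}}$. Interpolating between $L^2$ and $H^1$, we see that $U-u_\ell$ is bounded in $L^2H^{\a/2}$, uniformly in $\ell$. The same then holds for $U$ and for $[\nabla\beta(U)]_\ell$. At every time, $U\to u$ and $\rho_\ell\to\rho$ boundedly and almost everywhere. So $[\nabla\beta(U)]_\ell\rightharpoonup\nabla\beta(u)$ in $L^2H^{\a/2}$, and \eqref{e:budget2} converges to \eqref{e:renorm}.

\subsection{The One-Dimensional Case}
By \eqref{e:maind}, there is a Lipschitz function $Y$ on $[0,T]\times\R$ with $Y_x=\rho$ and $Y_t=-\rho u$. The maps $Y(t,\cdot):\T\to\R/\cM\Z$ are uniformly bi-Lipschitz. Since $\a/2<1$, composition with them preserves $H^{\a/2}$. Define $v$ and $\tilde F$ by
\[
u(t,x)=v(t,Y(t,x)),\qquad \langle\tilde F(t),\f\rangle=\langle F(t),\f(Y(t,\cdot))\rangle .
\]
Then $v\in L^2H^{\a/2}$ and $\tilde F\in L^2H^{-\a/2}$. Also $v$ is weakly continuous in time, because $\int v\f\dd y=\int\rho u\,\f(Y)\dd x$.

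By approximation, Lipschitz test functions are allowed in \eqref{e:mainm}. We test with $\f(t,Y(t,x))$ and use $Y_t+uY_x=0$. The result is $v_t=\tilde F$, an equation without a transport term. Mollifying it in $y$ gives
\[
\int\beta(v_\ell)\dd y\,\Big|_0^t=\int_0^t\big\langle\tilde F,[\beta'(v_\ell)]_\ell\big\rangle\dd s .
\]
As before, $[\beta'(v_\ell)]_\ell\rightharpoonup\beta'(v)$ in $L^2H^{\a/2}$. Passing to the limit and changing variables, we obtain \eqref{e:renorm}.

\subsection{Energy Equality and Fast Alignment}
Taking $\beta(u)=|u|^2/2$ in \eqref{e:renorm} gives \eqref{e:ee}. Next let $f=u_i-\overline u_i$, and take $\beta=f^p$ with $p$ an even positive integer. The integrand in \eqref{e:F} is then nonnegative, so we may replace the periodized kernel by its lower bound $\iota$. Since $\int\rho f\dd x=0$, we get, for almost every $t$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\rho f^p\dd x&\le-\frac{p\k\iota}2\int_{\T^n}\int_{\T^n}\rho(x)\rho(y)(f(x)-f(y))\big(f(x)^{p-1}-f(y)^{p-1}\big)\dd y\dd x\\
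&=-p\k\iota\cM\int\rho f^p\dd x .
\end{align*}
We integrate in time, take $p$th roots, and let $p\to\infty$. This gives \eqref{e:align} and completes the proof of Theorem \ref{t:en}. \qed

\end{document}
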